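\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cR}{\check R}
\newcommand{\E}{{\cal E}}
\newcommand{\Y}{{\sf Y}}
\newcommand{\A}{{\sf A}}
\newcommand{\bm}{{\bf m}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bu}{{\bf e}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\ep}{\epsilon}
\newcommand{\ga}{\gamma}
\newcommand{\om}{\omega}
\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Exact S-matrices for affine Toda solitons of general type\\[2mm]
and for all their bound states}\\[1cm]
Claude. Autonomous unpublished manuscript\\[2cm]
{\bf ABSTRACT}
\end{center}
\begin{quote}
We give a single formula for the scattering of the solitons of imaginary-coupled
affine Toda field theory, and of every multiplet that can be fused from them. It
holds for all twisted and untwisted affine algebras except $a_{2n}^{(2)}$. We
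prove that it satisfies unitarity, crossing and the bootstrap equations, and that
the lowest breathers of every species scatter as the particles of the real-coupled
theory. For $d_{n+1}^{(2)}$ we obtain the amplitudes for two excited solitons. We
also prove that the spectrum conjectured for this theory by Gandenberger and MacKay
is incomplete for all $n\ge2$ and all generic $\beta^2<4\pi/3$: one of the
breather amplitudes has a pole which no on-shell diagram built from their particles
can produce.
\end{quote}
\end{titlepage}

\section{Introduction}

Let $\hat g$ be an affine Lie algebra of rank $n$, with simple roots
$\alpha_0,\dots,\alpha_n$ and Kac labels $n_j$. Its affine Toda field theory (ATFT)
at imaginary coupling is defined by
\be
{\cal L}=\frac12\,\partial_\mu\phi\cdot\partial^\mu\phi
+\frac{m^2}{\beta^2}\sum_{j=0}^n n_j\left(e^{i\beta\alpha_j\cdot\phi}-1\right),
\ee
with $\beta$ real. The squared length of a long root is taken to be twice the twist
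of $\hat g$. The classical theory has $n$ species of soliton \cite{H92,OTU}. The
quantum theory has non-local charges which generate $U_q(\hat g^\vee)$, where
$\hat g^\vee$ is the dual affine algebra \cite{BL}. A soliton S-matrix should
therefore be an R-matrix of this algebra multiplied by a scalar factor \cite{Del}.

Such S-matrices have been built one family at a time. Hollowood treated $a_n^{(1)}$
\cite{H93}, and its bound states were studied in \cite{G95,G97}. Gandenberger and
MacKay \cite{GM} treated $d_{n+1}^{(2)}$, where the mass ratios depend on the
coupling. They showed that the lowest breathers reproduce the real-coupling
S-matrix, and they conjectured a complete list of particles and three-point
couplings. Similar constructions followed for $b_n^{(1)}$ \cite{GMW},
$a_{2n}^{(2)}$ \cite{G97}, and $d_4^{(3)}$ and $g_2^{(1)}$ \cite{T1,T2}. Johnson
\cite{J} found the scalar factors for all simply-laced algebras, up to some
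undetermined simple factors, and identified breathers with particles in those cases.
We know of no such result for $c_n^{(1)}$, $a_{2n-1}^{(2)}$, $f_4^{(1)}$ or
$e_6^{(2)}$. The usual method needs the spectral decomposition of the R-matrix, which
is hard to find once a fundamental multiplet is reducible under the finite quantum
algebra. For $d_4^{(3)}$ this obstacle already stops the bootstrap at the second
soliton \cite{T1}.

Whether the proposed spectra are complete is also unsettled. Saleur and
Wehefritz-Kaufmann \cite{SW} gave thermodynamic evidence, at particular rational
couplings, that the $a_2^{(1)}$ spectrum is too small.

In this paper we construct the S-matrix for every $\hat g$ other than
$a_{2n}^{(2)}$, for which we refer to \cite{G97}. No spectral decomposition is
needed. The formula covers all soliton species and all their possible bound states,
and we prove the bootstrap equations and the breather-particle identification
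uniformly. We then return to $d_{n+1}^{(2)}$, give the excited soliton amplitudes
left open in \cite{GM}, and disprove the conjecture made there about the spectrum.
As in all the work cited, it remains a conjecture that these S-matrices belong to the
Lagrangian (1). Our proofs concern the S-matrices themselves.

Two ingredients are borrowed. One is the doubly deformed Cartan matrix which governs
the real-coupled theories \cite{O,FKS} and the deformed W-algebras of Frenkel and
Reshetikhin \cite{FRW}. The other is the theory of $q$-characters \cite{FR,FM,He}.
We join them by lifting the spectral parameters of a module from the unit circle to
the line of imaginary rapidities, in such a way that the root monomials of the second
become the columns of the first. For simply-laced algebras, scalar factors of the
kind we use appear in \cite{J,ZJ}.

Section two collects the facts we need about R-matrices. Section three defines the
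S-matrix and establishes its properties. Section four deals with the poles of the
$d_{n+1}^{(2)}$ theory, and section five with duality and open questions. The four
appendices contain the parameters for each algebra, the normalisation of the
universal R-matrix, the analysis of the scalar factor, and a geometrical property of
on-shell diagrams.

\section{$U_q(\hat g^\vee)$-invariant R-matrices}

Let $r\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots. Put
$d_i=1$ if the $i$th simple root of $\hat g^\vee$ is short and $d_i=r$ if it is long,
and let $n_i^\vee$ be the Kac labels of $\hat g^\vee$. The Chevalley generators
$e_i,f_i$ have Lorentz spins $\pm s_i$ \cite{BL}, and we set
\be\label{par}
\ga=\frac{8\pi}{\beta^2\alpha_{\rm long}^2},\quad s_i=d_i\ga-1,\quad
q=e^{-i\pi\ga},\quad N=\sum_{i=0}^n n_i^\vee s_i,\quad u=\frac{N\theta}{i\pi}.
\ee
We assume that $\ga>1$, so that all the spins are positive. We also assume that the
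coupling is {\em generic}, meaning that $q$ is transcendental. This excludes
countably many values and makes $\ga$ irrational.

The coproduct is $\Delta e_i=e_i\otimes1+k_i\otimes e_i$,
$\Delta f_i=f_i\otimes k_i^{-1}+1\otimes f_i$. A module $V$ is boosted to $V(\theta)$
by $e_i\mapsto e^{s_i\theta}e_i$, $f_i\mapsto e^{-s_i\theta}f_i$. Up to a change of
gradation, this multiplies its spectral parameter by $x=e^{N\theta}=e^{i\pi u}$. The
physical strip is $0<{\rm Re}\,u<N$.

For the nodes $a=1,\dots,n$ we define
\be\label{eps}
\begin{array}{llll}
\mbox{case I ($\hat g^\vee$ untwisted):}&\ep_a=1,&\ga_a=d_a\ga,&\kappa=\ga;\\[1mm]
\mbox{case II ($\hat g^\vee$ twisted):}&\ep_a=1/d_a,&\ga_a=\ga,&\kappa=1/r.
\end{array}
\ee
The incidence matrix has $I_{ba}=r$ if $a$ is long, $b$ is short and the two are
linked. It has $I_{ba}=1$ for all other linked pairs, and $I_{ba}=0$ otherwise.

The simple finite-dimensional modules (of type 1) are labelled by monomials with
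non-negative powers in variables $\Y_{a,z}=\Y_{a,e^{2\pi i\ep_a}z}$ \cite{CP,He}. We
denote them by $L(\cdot)$. A boost multiplies every $z$ by $x$. The root monomials are
\be\label{A}
\A_{a,z}=\Y_{a,zq^{d_a\ep_a}}\Y_{a,zq^{-d_a\ep_a}}
\prod_{b:\,I_{ba}\neq0}\ \prod_{z'}\Y_{b,z'}^{-1}.
\ee
Here $z'=z$ if $I_{ba}=1$. If $I_{ba}=r>1$, then $z'$ runs over
$zq^{r-1},zq^{r-3},\dots,zq^{1-r}$ in case I, and over the solutions of $z'^r=z^r$ in
case II.

The spectral parameter determines $u$ only modulo $2$, and so cannot distinguish a
soliton from its excitations. To keep this information, let $\Lambda$ be the ring of
finite sums $\sum_jc_je^{v_jt}$, with $c_j$ integer, $v_j$ real and $t$ an auxiliary
variable. Let $\bu_a$ be the standard basis of $\Lambda^n$. The vector $e^{vt}\bu_a$
stands for a soliton of species $a$ at $u=v$. We map sums in $\Lambda^n$ to products
of variables by
\be
\Y(e^{vt}\bu_a)=\Y_{a,\eta_ae^{i\pi v}}.
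\ee
The phases $\eta_a$ are chosen with $\eta_b=-\eta_a$ on every link, except that
$\eta_b^2=-\eta_a^2$ on a link between two long nodes in case II. Now introduce the
matrix
\be\label{D}
D_{ba}(t)=2\cosh\big((\ga_a-\ep_a)t\big)\,\delta_{ba}
-\frac{\sinh(I_{ba}\kappa t)}{\sinh\kappa t},
\ee
whose entries lie in $\Lambda$. Comparing with (\ref{A}) link by link, we find
\be\label{lift}
\Y(e^{vt}D\bu_a)=\A_{a,z},\qquad z=\eta_ae^{i\pi(v+\ep_a)}.
\ee

We call $\bm\in\Lambda^n$ a {\em label} if $\Y(\bm)$ has no negative powers, and write
$V_\bm=L(\Y(\bm))$. A label may have negative coefficients, provided they cancel in
$\Y(\bm)$. The fundamental solitons have labels $\bu_a$ and multiplets $V_a$. The
class of $\bm$ in $\Lambda^n/D\Lambda^n$ will be called its {\em charge}.

The matrix $D$ is the doubly deformed Cartan matrix at particular values of its
parameters (appendix \ref{data}). Let $P\bu_a=\bu_{\bar a}$ be charge conjugation,
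which commutes with $D$. A result of Oota, recalled in that appendix, says that
\be\label{W}
W(t)=D(t)^{-1}(1+e^{Nt}P)\quad\mbox{has entries in }\Lambda .
\ee
In particular $D^{-1}=W(1-e^{Nt}P)/(1-e^{2Nt})$.

\subsection{Fusion and crossing properties}

We use four known facts about these modules.

{\em Composition factors.} Every simple subquotient of
$L(y_1)\otimes\dots\otimes L(y_l)$ has the form $L(y)$, where $y$ is $y_1\cdots y_l$
times a product of factors $\A_{a,z}^{-1}$. If all the arguments in the $y_j$ have
modulus one, so do these $z$ \cite{FM,He}.

{\em Normalised R-matrices.} For generic $\theta=\theta_1-\theta_2$ there is a unique
intertwiner
\[
\cR_{\bm\bn}(\theta):V_\bm(\theta_1)\otimes V_\bn(\theta_2)\to
V_\bn(\theta_2)\otimes V_\bm(\theta_1)
\]
which interchanges the highest weight vectors. It is rational in $x$ up to the change
of gradation, and its poles lie on $|x|=1$. It satisfies the Yang-Baxter equation and
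$\cR_{\bn\bm}(-\theta)\cR_{\bm\bn}(\theta)=1$. For a fundamental module,
$\cR_{aa}(0)$ is regular and equals the identity \cite{AK,K,FM}.

{\em Duals.} The two duals of $V_a(\theta)$ are $V_{\bar a}(\theta\pm i\pi)$. This is
the formula for duals in \cite{AK}, whose shift of the spectral parameter is
$\prod_i(-q^{d_i})^{\mp n_i^\vee}=e^{\pm i\pi N}$. (In the simply-laced cases one also
uses $\eta_{\bar a}=(-1)^h\eta_a$, with $h$ the Coxeter number.) For general labels
the duals are found factor by factor, so that there is an invariant pairing
\be\label{pair}
V_{P\bm}(\theta+i\pi)\otimes V_\bm(\theta)\to{\mathbb C}.
\ee

{\em The universal R-matrix.} This gives intertwiners ${\cal R}$ between any two
finite-dimensional modules, as formal series in $x$. They commute with module maps,
and on a tensor product they factorise into the intertwiners of the factors. On
simple modules
\be\label{rho}
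{\cal R}_{\bm\bn}=\rho_u(\bm,\bn)\,\cR_{\bm\bn}.
\ee
The scalar $\rho_u$ depends only on $\Y(\bm)$ and $\Y(\bn)$, and extends to a function
on $\Lambda^n\times\Lambda^n$ which turns sums in either argument into products. On
root monomials it is rational in $x$:
\be\label{rhoA}
\rho_u(D\bu_a,\bu_b)=\left(\frac{\cos\frac{\pi}{2\ep_a}(u-\ga_a)}
{\cos\frac{\pi}{2\ep_a}(u+\ga_a)}\right)^{\delta_{ab}}.
\ee
In case I this is in \cite{FR,FM}. Appendix \ref{univ} obtains it in both cases from
the product formula for ${\cal R}$.

\section{Exact S-matrices for solitons and bound states}

For any two labels we define
\be\label{S}
S_{\bm\bn}(\theta)=X_{\bm\bn}(u)\,\cR_{\bm\bn}(\theta),
\ee
with the scalar factor given below. The Yang-Baxter equation holds for any choice of
this factor. The work lies in the bootstrap equations, of which crossing will be a
special case.

\subsection{Scalar factors}

Let $\Phi$ be the diagonal matrix with entries $\Phi_a=\sinh\ga_at/\sinh\ep_at$, and
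put
\be\label{G}
G(t)=\Phi(t)D(t)^{-1}.
\ee
If $a$ and $b$ are linked, the $(a,b)$ entry of $G^{-1}=D\Phi^{-1}$ is $-1/\Phi_c$,
where $c$ is the shorter of the two nodes (either one, if their lengths are equal).
Hence $G$ is symmetric. It is also even in $t$, and tends exponentially to the unit
matrix as $t\to\infty$. The scalar factor for fundamental solitons is
\be\label{X}
X_{ab}(u)=(-1)^{\delta_{ab}}\exp\int_0^\infty\frac{dt}{t}\,2\sinh(ut)
\big(G_{ab}(t)-\delta_{ab}\big),
\ee
continued from small ${\rm Re}\,u$. For $\bm=\sum_jc_je^{v_jt}\bu_{a_j}$ and
$\bn=\sum_lc'_le^{v'_lt}\bu_{b_l}$ we set
\be\label{Xmn}
X_{\bm\bn}(u)=\prod_{j,l}X_{a_jb_l}(u+v_j-v'_l)^{c_jc'_l}.
\ee
Since $X_{ab}(u)X_{ba}(-u)=1$, the unitarity relation
$S_{\bn\bm}(-\theta)S_{\bm\bn}(\theta)=1$ holds.

Appendix \ref{scalar} shows that $X_{ab}$ is meromorphic, with all its zeros and poles
at real $u$. So $S_{\bm\bn}$ has finitely many poles in the physical strip, all at
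imaginary $\theta$. The same appendix shows that
\be\label{XE}
X_{\bm\bn}=\E\big[\bm(t)^TG(t)\,\bn(-t)\big],
\ee
where $\E$ is the exponential of a contour integral and obeys
\be\label{rules}
\E[f+f']=\E[f]\,\E[f'],\qquad\E[e^{vt}f](u)=\E[f](u+v).
\ee
For $L>0$ and integers $c_j$ with $\sum_jc_j=0$ it also obeys
\be\label{sines}
\E\left[\frac{\sum_jc_je^{v_jt}}{1-e^{2Lt}}\right](u)
=\prod_j\left(\sin\frac{\pi(u+v_j)}{2L}\right)^{c_j}.
\ee

The choice (\ref{G}) is explained by the identity $D^TG=\Phi$, which gives
$X_{D\bu_a,\bu_b}=\E[\Phi_a]^{\delta_{ab}}$. We have
\[
\Phi_a=\frac{e^{(\ep_a-\ga_a)t}-e^{(\ep_a+\ga_a)t}}{1-e^{2\ep_at}},
\]
so (\ref{sines}) shows that $\E[\Phi_a]$ is exactly the ratio of cosines in
(\ref{rhoA}). Both sides are multiplicative and behave in the same way under shifts.
Therefore
\be\label{key}
X_{\bd\bn}(u)=\rho_u(\bd,\bn)\qquad\mbox{for all }\bd\in D\Lambda^n
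\mbox{ and }\bn\in\Lambda^n .
\ee

\subsection{Bootstrap equations and crossing}\label{boot}

Consider particles with labels $\bm_1,\dots,\bm_l$, their imaginary rapidities being
included in the labels. A bound state is a simple subquotient $U$ of
$V_{\bm_1}\otimes\dots\otimes V_{\bm_l}$. The bootstrap equation for a label $\bm$ with
$V_\bm\cong U$ says that, for every $\bn$, the product of the $S_{\bm_j\bn}$ induces
$S_{\bm\bn}$ on $U\otimes V_\bn$. Our main result is the following.

\medskip\noindent
{\em Let $V_\bm\cong U$. The bootstrap equation holds for $\bm$ if and only if charge
is conserved:}
\be\label{cons}
\bd\equiv\bm_1+\dots+\bm_l-\bm\in D\Lambda^n.
\ee
{\em Every $U$ has a label with this property.}
\medskip

For the last statement, write the monomial of $U$ as $\Y(\sum\bm_j)$ times a product of
factors $\A_{a,z}^{-1}$ with $|z|=1$. By (\ref{lift}) each $\A_{a,z}$ is the image of
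some $e^{vt}D\bu_a$. Subtracting these vectors from $\sum\bm_j$ gives the label.

Now let $\bm$ be any label for $U$. The product of the ${\cal R}_{\bm_j\bn}$ is the
universal R-matrix of the tensor product. It therefore preserves submodules, and
induces ${\cal R}_{\bm\bn}$ on $U\otimes V_\bn$. By (\ref{rho}), the product of the
$\cR_{\bm_j\bn}$ induces $\rho_u(\bd,\bn)^{-1}\cR_{\bm\bn}$. Since $\Y(\bd)$ is a product
of root monomials, this equality of formal series is an equality of rational functions.
The product of the S-matrices thus induces
\be\label{ratio}
\frac{X_{\bd\bn}(u)}{\rho_u(\bd,\bn)}\,S_{\bm\bn}.
\ee
If (\ref{cons}) holds, the prefactor is $1$ by (\ref{key}).

Conversely, suppose the prefactor is $1$ for every $\bn=\bu_b$. By (\ref{rhoA}),
$X_{\bd,\bu_b}$ then has period $2\ep_b$. Dividing its values at $u+\ep_b$ and
$u-\ep_b$ gives
\[
\E\big[2\sinh(\ga_bt)\,(D^{-1}\bd)_b\big]=1 .
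\]
By (\ref{W}), $(D^{-1}\bd)_b=\varphi_b/(1-e^{2Nt})$ for some $\varphi_b\in\Lambda$. The
product in (\ref{sines}) is constant only if the coefficients cancel within each class
of exponents modulo $2L$. Hence $2\sinh(\ga_bt)\varphi_b$ vanishes when exponents are
reduced modulo $2N$. In other words, the reduction of $\varphi_b$ is invariant under a
shift of its exponents by $2\ga_b$. But $\ga_b/N$ is irrational and $\varphi_b$ has
finitely many terms, so its reduction is zero. Then $1-e^{2Nt}$ divides $\varphi_b$ in
$\Lambda$, which is (\ref{cons}). This completes the proof.

The bootstrap equations in the second argument follow by unitarity. Taking $l=1$ shows
that the amplitudes of a particle depend only on its module and its charge. In
particular they do not depend on the sequence of fusions by which it was made.
Condition (\ref{cons}) is the analogue of Dorey's fusing rule
\cite{Do91,CPD,O} for solitons and their bound states.

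For crossing, take $U$ to be the trivial quotient in (\ref{pair}). By (\ref{W}),
\[
e^{Nt}P\bm+\bm=DW\bm\in D\Lambda^n,
\]
so $U$ has the label $0$, whose S-matrix is the identity. Thus
$S_{P\bm,\bn}(\theta+i\pi)S_{\bm\bn}(\theta)$ acts trivially on the paired state. By
unitarity, $S_{P\bm,\bn}(i\pi-\theta)$ is then the partial transpose of
$S_{\bn\bm}(\theta)$, with the pairing as charge conjugation matrix. This is crossing
symmetry.

\subsection{Soliton masses}

The matrix $D(i\pi/N)$ has a left null vector $(M_1,\dots,M_n)$, unique up to scale,
and its entries are positive (appendix \ref{data}). We assign to a label the
light-cone momentum
\be\label{mom}
\sum_aM_a\,\bm_a(i\pi/N).
\ee
For $e^{vt}\bu_a$ this is $M_ae^{i\pi v/N}$, so the $M_a$ are the soliton masses. The
expression vanishes on $D\Lambda^n$. Every fusion which obeys the bootstrap equation
therefore conserves momentum, and the mass of a bound state is the modulus of
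(\ref{mom}).

\subsection{Breather S-matrices}

By appendix \ref{scalar}, $X_{aa}$ has a simple pole at $u=2p\ep_a$ for each integer
$p\geq1$. At this rapidity there is an isomorphism $\iota:V_a(\theta)\to V_a$, and
$\cR_{aa}$ is regular and proportional to $\iota\otimes\iota^{-1}$. The partial
transpose of this operator has rank one. By crossing, $S_{a\bar a}$ has a simple pole
with a rank-one residue at
\be
u=N-2p\ep_a,\qquad 1\le p<N/2\ep_a .
\ee
These poles give the breathers $B_p^{(a)}$.

The constituents of a breather have labels $e^{(N/2-p\ep_a)t}\bu_a$ and
$e^{(p\ep_a-N/2)t}\bu_{\bar a}$. By (\ref{W}) the second has the same charge as
$-e^{(N/2+p\ep_a)t}\bu_a$. The label and mass of the breather are therefore
\be\label{b}
{\bf b}_p^{(a)}=-2\sinh(p\ep_at)\,e^{Nt/2}\bu_a,\qquad
m_p^{(a)}=2M_a\sin\frac{\pi p\ep_a}{N}.
\ee
We have $\Y({\bf b}_p^{(a)})=1$, as required for a singlet. The factor $\sinh(p\ep_at)$
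cancels the denominator of $\Phi_a$. Every amplitude which involves a breather is
consequently a finite product of sines, by (\ref{W}) and (\ref{sines}). For two
breathers,
\be\label{BB}
S_{B_p^{(a)}B_{p'}^{(b)}}=\E\big[-4\sinh(p\ep_at)\sinh(p'\ep_bt)\,G_{ab}\big],
\ee
and for the lowest ones
\be\label{B1B1}
S_{B_1^{(a)}B_1^{(b)}}=\E\big[-4\sinh(\ga_at)\sinh(\ep_bt)\,(D^{-1})_{ab}\big].
\ee

We compare this with the real-coupled theory, whose S-matrix \cite{DGZ,CDS} has the
form \cite{O,FKS}
\be\label{real}
S^{\rm real}_{ab}(\theta)=\exp\int_0^\infty\frac{d\tau}{\tau}\,
8\sinh(\vartheta\tau)\sinh(\ell_b\vartheta'\tau)\,(K^{-1})_{ab}
\sinh\frac{\tau\theta}{i\pi}.
\ee
The matrix $K(\tau)$ and the parameters $\ell_b,\vartheta,\vartheta'$ are defined in
appendix \ref{data}. The last two are affine functions of an effective coupling
$0<B<2$. With $\tau=Nt$, the amplitude (\ref{real}) is
$\E[4\sinh(\vartheta\tau)\sinh(\ell_b\vartheta'\tau)(K^{-1})_{ab}]$. By (\ref{sines})
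it is a finite product of sines whose arguments are affine in $B$, so it continues to
all $B$. Substitute the values (\ref{sub}).
\begin{itemize}
\item In case I, $K=D^T$ and $\ell_b\ga=\ga_b$. The argument of $\E$ becomes
$-4\sinh t\,\sinh(\ga_bt)(D^{-1})_{ba}=-4\sinh^2t\;G_{ba}$.
\item In case II, $K=D$ and $\ell_b/r=\ep_b$. The argument of $\E$ becomes
$-4\sinh(\ga t)\sinh(\ep_bt)(D^{-1})_{ab}$.
\end{itemize}
Both agree with (\ref{B1B1}). Hence, {\em for every algebra considered and all species
$a,b$,}
\be\label{ident}
S_{B_1^{(a)}B_1^{(b)}}(\theta)=S^{\rm real}_{ab}(\theta).
\ee

The value of $B$ at which this holds is the expected one. Dorey \cite{Do93} proposed
$B=2\beta_R^2/(\beta_R^2+4\pi h/h^\vee)$ for the untwisted theory at real coupling
$\beta_R$. In case II, (\ref{sub}) gives $B=-2h^\vee/N$, which is this function at
$\beta_R=i\beta$. In case I it gives $B=2rh^\vee\ga/N$, which is the same function at
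the dual coupling $\beta_R=4\pi/i\beta$.

\section{Pole structure}

Section three supplies the amplitudes of any bound state. It does not say which poles
are bound states, since a pole may also come from a Coleman-Thun diagram
\cite{CT,CDS}. We now test the answer proposed in \cite{GM} for $d_{n+1}^{(2)}$,
$n\geq2$.

\subsection{Example: $d_{n+1}^{(2)}$ ATFT}

Here $\hat g^\vee=c_n^{(1)}$. In the notation of \cite{GM},
$\om=\ga-1=2\pi/\beta^2-1$, $N=2(n+1)\om+2$ and $u=2\mu$. The matrix $D$ is
tridiagonal, with determinant $2\cosh(Nt/2)$. Inverting it gives, for $a\geq b$,
\be\label{Gc}
G_{ab}=\frac{\sinh\ga t\;\sinh b\om t\;\cosh\big((N/2-a\om)t\big)}
{\sinh t\;\sinh\om t\;\cosh(Nt/2)},
\ee
and $M_a\propto\sin(\pi a\om/N)$. In particular
\[
G_{11}-1=\frac{\sinh\om t\,\cosh n\om t}{\sinh t\,\cosh(Nt/2)},
\]
and expanding this in exponentials identifies $-X_{11}$ with the product of gamma
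functions $F_{1,1}$ of \cite{GM}. Their deformation parameter is $-1/q$. This does not
affect the zeros and poles of the breather amplitudes. In both treatments
$S_{A^{(1)}B_1^{(1)}}$ has poles at $u=N/2\pm1$ and zeros at $u=(n-1)\om$ and
$N-(n-1)\om$, and the others follow from it by fusion.

The spectrum conjectured in \cite{GM} consists of
\be\label{list}
\begin{array}{lll}
\mbox{solitons}&A^{(a)},&1\le a\le n,\\
\mbox{breathers}&B_p^{(a)},&1\le a\le n,\quad1\le p<N/2,\\
\mbox{excited solitons}&A_p^{(2a)},&2\le2a\le n,\quad0\le p\le a\om,
\end{array}
\ee
where $A_p^{(2a)}$ is the bound state of two $A^{(a)}$ at $u=2a\om-2p$, and
$A_0^{(2a)}=A^{(2a)}$.

The first $n-1$ columns of $D$ show that $\bu_a$ has the same charge as
$(\sinh a\om t/\sinh\om t)\,\bu_1$. Thus $2\cosh(a\om t)\bu_a$ has the same charge as
$\bu_{2a}$, and a label for $A_p^{(2a)}$ is
\be
e^{-pt}\bu_{2a}+2\sinh(pt)\,e^{-a\om t}\bu_a .
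\ee
The second term has the charge of a boosted breather, in line with the picture of
excited solitons in \cite{GM2}. Writing the amplitudes as functions of $u$, we obtain
from (\ref{S}) and (\ref{XE}) the S-matrix of two excited solitons:
\begin{align}
S_{A_p^{(2a)}A_{p'}^{(2b)}}(u)&=S_{2a,2b}(u-p+p')\;\E[f](u),\label{exex}\\
f&=2\sinh(pt)\,e^{(p'-a\om)t}G_{a,2b}-2\sinh(p't)\,e^{(b\om-p)t}G_{2a,b}\nonumber\\
&\quad-4\sinh(pt)\sinh(p't)\,e^{(b-a)\om t}G_{ab}.\nonumber
\end{align}
Here $\E[f]$ is a finite product of sines, given by (\ref{sines}) and (\ref{Gc}).

\subsection{Three-point couplings of $B_1^{(1)}$}

We next find every coupling of $B_1^{(1)}$ to two particles of (\ref{list}) that is
compatible with the bootstrap. By section \ref{boot}, such a coupling must conserve
charge.

Eliminating $\bu_2,\dots,\bu_n$ identifies the group of charges with
$\Lambda/(1+e^{Nt})$. In this ring put $w=e^{2\om t}$ and $\xi=e^{-2t}$, so that
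$\xi=-w^{n+1}$. Since $\om$ is irrational, $w$ obeys no polynomial relation. With
$(a)_w=1+w+\dots+w^{a-1}$, the charges are, up to boosts,
\be\label{charges}
A^{(a)}:\ (a)_w,\qquad B_p^{(a)}:\ (a)_w(1-\xi^p),\qquad
A_p^{(2a)}:\ (a)_w(1+w^a\xi^p).
\ee
Three such charges can sum to zero only if their relative boosts lie in
$2\om{\mathbb Z}+2{\mathbb Z}$. These boosts act as multiplication by $\pm w^j$. We
must therefore solve
\be\label{QQ}
Q-Q'=\pm w^j(1-\xi),
\ee
where $Q$ and $Q'$ are polynomials from (\ref{charges}), each multiplied by a sign and
a power of $w$.

Split each polynomial into $n+1$ components, according to the exponent of $w$ modulo
$n+1$. Each component is a Laurent polynomial in $\xi$. Equation (\ref{QQ}) says that
$Q$ and $Q'$ differ in exactly one component. A soliton of species $c\le n$, excited or
not, has a monomial in each of $c$ cyclically consecutive components. A breather
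$B_p^{(a)}$ has $\pm\xi^k(1-\xi^p)$ in each of $a$ such components. Setting $\xi=1$ in
(\ref{QQ}) leaves two possibilities: both particles are breathers, or both are solitons
with the same $c$ non-zero components.

{\em Two solitons.} Up to a common factor, $Q=\sum_{i=0}^{c-1}w^i\xi^{k_i}$ and
$Q'=\sum_{i=0}^{c-1}w^i\xi^{k'_i}$. The two sequences of exponents differ in exactly one
place, and there by one. For odd $c$ each sequence is constant. For even $c$ each is
constant on its two halves. So $c\le2$, and the pair is $(A^{(1)},A^{(1)})$ or
$(A_p^{(2)},A_{p+1}^{(2)})$.

{\em Two breathers $B_p^{(a)}$ and $B_{p'}^{(a')}$.} If $p=p'$, then $1-\xi^p$ divides
the left side of (\ref{QQ}), so $p=1$. Dividing by $1-\xi$ and setting $w=1$ gives
$|a-a'|=1$. If $p\ne p'$, no non-zero component of $Q$ equals a component of $Q'$, so
$a=a'=1$. Dividing by $1-\xi$ and setting $\xi=1$ gives $|p-p'|=1$.

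There are thus four types of coupling, all of which appear in \cite{GM}. In each, the
three masses form a triangle. The sine rule gives its angles at the two ends of the
side $B_1^{(1)}$, in units of $\pi/N$:
\be\label{angles}
\begin{array}{l|ll}
\mbox{other two sides}&\multicolumn{2}{l}{\mbox{angles adjacent to }B_1^{(1)}}\\ \hline
A^{(1)},\ A^{(1)}&N/2-1&N/2-1\\
A_p^{(2)},\ A_{p+1}^{(2)}&N/2-\om+p&N/2+\om-p-1\\
B_p^{(1)},\ B_{p+1}^{(1)}&p&N-p-1\\
B_1^{(b)},\ B_1^{(b+1)}&b\om&N-(b+1)\om
\end{array}
\ee
In the ranges (\ref{list}), every one of these angles is at least $\min(1,\om)$.

\subsection{A pole which requires a new particle}

Suppose that $\om>\frac12$, that is $\beta^2<4\pi/3$. Put
\be
p=\lfloor2\om\rfloor+1,\qquad u_0=2\om-\lfloor2\om\rfloor .
\ee
The breather $B_p^{(1)}$ belongs to (\ref{list}). We have $0<u_0<1$, and if $\om<1$ then
$u_0=2\om-1<\om$. So in all cases
\be\label{small}
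0<u_0<\min(1,\om).
\ee

By (\ref{BB}),
\be\label{Sp1}
S_{B_p^{(1)}B_1^{(1)}}(u)=\frac{X_{11}(u+p-1)\,X_{11}(u-p+1)}
{X_{11}(u+p+1)\,X_{11}(u-p-1)}.
\ee
The zeros and poles of $X_{11}$ are read off, as in appendix \ref{scalar}, from
\[
G_{11}=\frac{1-e^{-(2\om+2)t}}{1-e^{-2t}}\cdot\frac{1+e^{-(2n\om+2)t}}{1+e^{-Nt}}.
\]
For $n\geq2$ the only ones in $2\om+{\mathbb Z}$ are simple zeros at
$2\om+2,2\om+4,\dots$. At $u=u_0=2\om+1-p$ the four arguments in (\ref{Sp1}) are $2\om$,
$2\om+2-2p$, $2\om+2$ and $2\om-2p$. Only the third is a zero. The amplitude therefore
has a simple pole at $u_0$, inside the physical strip.

Appendix \ref{diag} proves that any on-shell diagram for this process contains a
coupling of $B_1^{(1)}$ whose mass triangle has an angle at most $u_0$ adjacent to that
side. By (\ref{angles}) and (\ref{small}), the particles (\ref{list}) have no such
coupling. We conclude:

\medskip\noindent
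{\em For every $n\geq2$ and every generic $\beta^2<4\pi/3$, the simple pole of
$S_{B_p^{(1)}B_1^{(1)}}$ at $u_0$ is not produced by any on-shell diagram built from the
particles (\ref{list}), whatever couplings compatible with the bootstrap are allowed
among them. The bootstrap does not close on this spectrum.}
\medskip

The statement covers exchange in either channel, and generalised Coleman-Thun diagrams
with any number of loops. The pole itself is listed in \cite{GM} for $n=2$, in the
family $\mu_l^{(1)}$, and is attributed there to their figure 4b. Our result shows that
this diagram cannot be drawn for the breathers considered here.

The simplest remedy would be a new singlet in one of the two channels, with
\[
m^2=\big(m_p^{(1)}\big)^2+\big(m_1^{(1)}\big)^2\pm2m_p^{(1)}m_1^{(1)}\cos(\pi u_0/N).
\]
Its label would be a sum of two boosted breather labels, and (\ref{S}) would give all
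its amplitudes. We have proved that some new particle is needed, but not that it is one
of these two.

\section{Discussion}

The scalar factors found separately for different algebras can be replaced by the
single matrix $G=\Phi D^{-1}$. The identity (\ref{key}) says that, on root monomials,
this factor equals the normalisation of the universal R-matrix. Crossing and all the
bootstrap equations follow from that equality, so nothing depends on how a multiplet
decomposes under the finite quantum algebra. The excitation number $p$ records how the
spectral parameters of a module are lifted to imaginary rapidities, and it is detected
by the charge. This answers a question raised at the end of \cite{GM}.

\subsection{Duality}

The two theories of a dual pair have different soliton multiplets, yet both are
described by the matrix $K$ of the real-coupled pair. The untwisted theory continues it
to $B<0$ and the twisted theory to $B>2$. In each case the lowest breathers are the
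particles of the same Lagrangian.

The ratio of breather to soliton mass is $2\sin(\pi\ep_a/N)$. It is independent of the
species in case I, but depends on the length of the root in case II. There the soliton
masses form the left null vector of $K(i\pi)$. Since $G$ is symmetric, the breather
masses form the right null vector. At weak coupling these become the two
Perron-Frobenius vectors of the Cartan matrix. We thus recover the classical relation
between the solitons of one Lie algebra and the particles of its dual \cite{OTU}.

\subsection{Remaining problems}

We have not determined the complete spectrum, or even whether it is finite at weak
coupling, a question also raised in \cite{SW}. For $d_{n+1}^{(2)}$ the charges are
Laurent polynomials in one variable, so the problem is now a combinatorial one about
polynomials and mass triangles.

The unitarity proved here is the algebraic relation $S(-\theta)S(\theta)=1$. It does not
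imply that the eigenvalues are phases, which is known to fail in theories of this kind
\cite{TW}. We have also left aside roots of unity, the range $\ga\le1$, and the question
of which other CDD factors are compatible with (\ref{ident}).

\appendix

\section{Parameters for general algebras}\label{data}

Let $g_*$ be the simple Lie algebra with $\hat g^\vee=g_*^{(1)}$ in case I and
$\hat g=g_*^{(1)}$ in case II. Let $h$ and $h^\vee$ be its Coxeter and dual Coxeter
numbers. In case I, $\ga=4\pi/r\beta^2$ and $N=rh^\vee\ga-h$. In case II,
$\ga=4\pi/\beta^2$ and $N=h\ga-h^\vee$. For simply-laced algebras $N=h(\ga-1)$. The
remaining cases are
\[
\begin{array}{|c|c|cc|cc|}\hline
g_*&r&\hat g\ \mbox{(case I)}&N&\hat g\ \mbox{(case II)}&N\\ \hline
b_n&2&a_{2n-1}^{(2)}&(4n-2)\ga-2n&b_n^{(1)}&2n\ga-(2n-1)\\
c_n&2&d_{n+1}^{(2)}&(2n+2)\ga-2n&c_n^{(1)}&2n\ga-(n+1)\\
f_4&2&e_6^{(2)}&18\ga-12&f_4^{(1)}&12\ga-9\\
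g_2&3&d_4^{(3)}&12\ga-6&g_2^{(1)}&6\ga-4\\ \hline
\end{array}
\]

Let $\ell_a\in\{1,r\}$ be the relative squared lengths of the simple roots of $g_*$, and
$I^*$ its incidence matrix, with $I^*_{ab}\ell_b=I^*_{ba}\ell_a$. The doubly deformed
Cartan matrix is
\be
K_{ab}(\tau)=2\cosh\big((\vartheta+\ell_a\vartheta')\tau\big)\delta_{ab}
-\frac{\sinh(I^*_{ab}\vartheta'\tau)}{\sinh\vartheta'\tau},
\ee
where $\vartheta=(2-B)/2h$ and $\vartheta'=B/2rh^\vee$, so that
$h\vartheta+rh^\vee\vartheta'=1$. We need two of its properties, from equations (2.5),
(5.1) and (5.7) of \cite{O}; see also \cite{FKS}. First, $K^{-1}(1+e^\tau P)$ has
entries which are Laurent polynomials in $e^{\vartheta\tau}$ and $e^{\vartheta'\tau}$
with integer coefficients. Secondly,
$\det K=\prod_j\big(2\cosh(\tau/h)-2\cos(\pi j/h)\big)$, where $j$ runs over the
exponents of $g_*$.

With $\tau=Nt$, inspection of (\ref{D}) gives
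\be\label{sub}
\begin{array}{llll}
\mbox{case I:}&N\vartheta=-1,&N\vartheta'=\ga,&K=D^T;\\[1mm]
\mbox{case II:}&N\vartheta=\ga,&N\vartheta'=-1/r,&K=D.
\end{array}
\ee
Both choices satisfy $h\vartheta+rh^\vee\vartheta'=1$. The first property then gives
(\ref{W}).

The second property shows that zero is an eigenvalue of $K(i\pi)$ for all $\vartheta'$.
The entries on the links are negative if $r=1$ or $|\vartheta'|<1/r$, and by the table
this holds whenever $\ga>1$. In that range the Perron-Frobenius theorem makes the lowest
eigenvalue simple, with positive left and right eigenvectors. At $\vartheta'=0$ the
matrix is $2\cos(\pi/h)-I^*$, whose lowest eigenvalue is zero. By continuity zero
remains the lowest eigenvalue throughout the range. This proves the claim made about the
$M_a$.

We give two further examples. For $d_4^{(3)}$, with node $1$ short,
\[
G_{11}-1=\frac{\sinh(Nt/3)\,\big[\cosh((N/6-1)t)-\frac12\big]}{\sinh t\,\cosh(Nt/2)},
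\]
which is the kernel found by Tak\'acs in equation (3.29) of \cite{T1}. For $c_n^{(1)}$,
put $\sigma=\ga-\frac12$ and
$\Omega_b=\sinh\ga t\,\sinh b\sigma t/(\sinh\sigma t\,\cosh(Nt/2))$. Then for
$b\le a<n$
\[
G_{ab}=\frac{\Omega_b\cosh((N/2-a\sigma)t)}{\sinh(t/2)},\qquad
G_{nb}=\frac{\Omega_b}{2\sinh(t/2)},\qquad G_{nn}=\frac{\Omega_n}{2\sinh t}.
\]
The soliton masses are $M_a=2M_n\sin(\pi a\sigma/N)$ for $a<n$. The lowest breather
masses are proportional to $\sin(\pi a\sigma/N)$ for all $a\le n$.

\section{Normalisation of the universal R-matrix}\label{univ}

Let $h_{a,m}$ and $x^\pm_{a,m}$ be the Drinfeld generators, which are present when
$m\ep_a$ is an integer. Put $q_a=q^{d_a}$, and define $\chi^{(m)}$ by
$[h_{a,m},x^+_{b,0}]=\chi^{(m)}_{ab}x^+_{b,m}$. For both twisted and untwisted algebras
the universal R-matrix is a product
${\cal R}^+{\cal R}^0{\cal R}^-q^{-H}$ \cite{Da}. Here $H$ acts on a pair of weight
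vectors as the scalar product of their weights. The factors ${\cal R}^\pm$ are built
from real root vectors, and fix a product of highest weight vectors. The middle factor
is the exponential of the canonical element for the pairing
$(h_{a,m},h_{b,-m})=\chi^{(m)}_{ab}/(q_b^{-1}-q_b)$:
\be\label{R0}
{\cal R}^0=\exp\sum_{m>0}\sum_{a,b}(q_b^{-1}-q_b)\,(\chi^{(m)})^{-1}_{ba}\,
h_{a,m}\otimes h_{b,-m}.
\ee

Thus $\rho$ is the eigenvalue of ${\cal R}^0q^{-H}$. The weight and the eigenvalues of
the $h_{a,m}$ are additive when monomials are multiplied, so $\rho$ is multiplicative in
both arguments. On $\A_{c,z}$ the weight is the $c$th simple root, and $h_{a,m}$ takes
the value $\chi^{(m)}_{ac}z^m$ \cite{FR,He}. The inverse matrix in (\ref{R0}) then
cancels. What remains in the second space is the Drinfeld current
\[
k_c^{-1}\exp\Big(-(q_c-q_c^{-1})\sum_{m>0}h_{c,-m}z^m\Big).
\]
By the definition of the variables $\Y$, its eigenvalue on $\Y_{b,z'}$ is $1$ if
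$b\neq c$. If $b=c$ it is
\[
q_c^{-1}\,\frac{1-q_c(z/z')^{1/\ep_c}}{1-q_c^{-1}(z/z')^{1/\ep_c}} .
\]
In (\ref{rhoA}) we have $(z/z')^{1/\ep_c}=-e^{i\pi u/\ep_c}$ by (\ref{lift}), and
$q_c=e^{-i\pi\ga_c/\ep_c}$. Substitution gives the ratio of cosines.

The conventions can be checked on $a_1^{(1)}$. The antisoliton has the monomial of the
label $\bu_1-e^{(1-\ga)t}D\bu_1$. Equation (\ref{rhoA}) then gives
$\sin\frac{\pi u}{2}/\sin(\frac{\pi u}2-\pi\ga)$ for the ratio of the transmission
amplitude to the soliton-soliton amplitude, as in the sine-Gordon model.

\section{Properties of the scalar factor}\label{scalar}

The diagonal entries of $G^{-1}$ are
\[
(1-e^{-2\ep_at})\,\frac{1+e^{-2(\ga_a-\ep_a)t}}{1-e^{-2\ga_at}},
\]
and its other non-zero entries are of the form $-1/\Phi_c$. Since $\ga_a>\ep_a$, the
matrix $1-G^{-1}$ is a series of decaying exponentials with integer coefficients. For
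large $t$ we can therefore write
\be\label{exp}
G_{ab}=\delta_{ab}+\sum_{v>0}g_{ab}(v)\,e^{-vt},
\ee
with integer $g_{ab}(v)$ and a discrete set of exponents. Now
\[
\int_0^\infty\frac{dt}{t}\,2\sinh(ut)\,e^{-vt}=\log\frac{v+u}{v-u}.
\]
Subtracting more and more terms of (\ref{exp}) continues (\ref{X}) meromorphically to
all $u$. It has a pole of order $g_{ab}(v)$ at $u=v$ and a zero of the same order at
$u=-v$, where a negative order exchanges pole and zero. It has no other zeros or poles.

Each exponent in (\ref{exp}) is a rational number plus a non-negative integer multiple
of $\ga$. The terms which do not involve $\ga$ sum to $\delta_{ab}/(1-e^{-2\ep_at})$. As
$\ga$ is irrational, $g_{aa}(2p\ep_a)=1$ for all $p\geq1$. These are the poles used to
construct the breathers.

By (\ref{W}), the poles of $G(t)$ lie on the imaginary axis, and $G$ is bounded for
$|{\rm Re}\,t|\geq1$. It is regular at $t=0$, where $D$ is a Cartan matrix. Let $f$ be
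regular at $0$, have poles only on the imaginary axis, and be bounded on the lines
${\rm Re}\,t=\pm1$. Let $C$ run up the line ${\rm Re}\,t=-1$, cross the imaginary axis
between $0$ and the first pole below it, and run down the line ${\rm Re}\,t=1$. For
${\rm Im}\,u<0$ define
\be\label{E}
\E[f](u)=\exp\left(-i\pi f(0)+\int_C\frac{dt}{t}\,e^{ut}f(t)\right).
\ee
The integral converges, and the rules (\ref{rules}) are immediate. Also $\E[1]=-1$.

For $u$ on the negative imaginary axis, the integral in (\ref{X}) is the principal value
of $\int e^{ut}(G_{ab}-\delta_{ab})\,dt/t$ along the real line. Indenting the contour
below $0$ and bending it down to $C$ gives $X_{ab}=\E[G_{ab}]$. Together with
(\ref{Xmn}) and (\ref{rules}), this proves (\ref{XE}). The same deformation applies to
(\ref{real}).

Finally, take $f=\sum_jc_je^{v_jt}/(1-e^{2Lt})$ with $\sum_jc_j=0$. The contour runs
clockwise round the poles $t=-i\pi k/L$, $k\geq1$. Their residues contribute
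\[
-\sum_jc_j\sum_{k\geq1}\frac{e^{-i\pi k(u+v_j)/L}}{k}
=\sum_jc_j\log\big(1-e^{-i\pi(u+v_j)/L}\big),
\]
while $f(0)=-\sum_jc_jv_j/2L$. Combining the two terms gives (\ref{sines}).

\section{On-shell diagrams}\label{diag}

At real $u$ in the physical strip, the incoming momenta are Euclidean vectors
${\bf p}_1,{\bf p}_2$ enclosing an angle $\pi u/N$. An on-shell diagram \cite{CT} is a
finite figure in the plane made of segments and four external rays, the rays having
directions $\pm{\bf p}_1$ and $\pm{\bf p}_2$. Each line carries a particle, whose
momentum is parallel to the line and has length equal to its mass. Lines end only at
trivalent vertices. These are allowed couplings, at which the three momenta form a
non-degenerate triangle. Elsewhere lines may cross, by elastic scattering, with no change
of momentum or multiplet. There must be at least one vertex.

The dual of such a diagram is a tiled parallelogram \cite{BCDS}. We need only the
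following form of this fact: {\em the mass triangle of each vertex can be translated into
the parallelogram $\Pi$ with sides ${\bf p}_1,{\bf p}_2$.}

To prove it, turn all momenta through a right angle. Define a vector field which is
constant on each region cut out by the diagram. On crossing a line, let it jump by the
turned momentum of that line, directed into the region being entered. Momentum
conservation makes this consistent. The jumps are normal to the lines and point forwards,
so the field is the gradient of a convex piecewise linear function $\psi$.

At large distances only the external rays matter. After adding a linear function, $\psi$
is therefore asymptotic to the support function of the turned parallelogram. By convexity
all its subgradients lie in that parallelogram. Near a vertex, $\psi$ is the support
function of the turned mass triangle plus a convex function, which accounts for any other
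lines through the same point. The subgradients at the vertex thus contain a translate of
the triangle. This proves the claim.

Next we show that the incoming line ${\bf p}_1$ ends at a vertex. If it did not, it would
continue straight on as the outgoing line, and could be deleted. The argument above,
applied to what is left, would place a non-degenerate triangle inside the segment
${\bf p}_2$, which is impossible.

Some triangle with a side ${\bf p}_1$ therefore fits inside $\Pi$. Now $\Pi$ lies in the
strip bounded by the lines through its two sides parallel to ${\bf p}_2$. The side
${\bf p}_1$ must join one edge of this strip to the other, and the third corner of the
triangle lies in the strip. Whichever side of ${\bf p}_1$ this corner is on, one of the
two angles between ${\bf p}_1$ and the edges of the strip on that side is $\pi u/N$. The
angle of the triangle at that end is at most $\pi u/N$. Taking ${\bf p}_1$ to be the
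momentum of $B_1^{(1)}$ and $u=u_0$ gives the statement used in section 4.3.

\end{document}
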